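\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pf}{Pf}

\title{Soliton Fay identities of arbitrary rank.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The soliton Fay identities are bilinear relations between the shifts of
$\det(1+A)$ that hold when $LA-AR$ has rank one. We remove this restriction.
For every rank $r$ we give explicit determinantal and Pfaffian identities that
contain only the shifted determinants and reduce to the known ones at $r=1$.
We also identify the set of all polynomial identities of rank $r$. We deduce
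that no bilinear identity survives for $r\ge2$, that the degree of an identity
is at least of order $r/\log r$, and that the least number of determinants in
an identity is $r^{2+o(1)}$. As examples we obtain closed scalar differential
and lattice equations for the tau functions of matrix solitons.
\end{abstract}

\section{Introduction.}

Much of soliton theory rests on the fact that one scalar function, the tau
function, obeys closed equations with universal coefficients. Fay's identity
\cite{Fay73} and the Hirota--Miwa equation \cite{H81,M82} are the basic examples.
For solitons the tau function is a determinant $\det(1+A)$, and the equations
come from the condition $\rank(LA-AR)\le1$. Kasman and Gekhtman \cite{KG01}
derived the Hirota--Miwa equation from this condition, and Vekslerchik \cite{V14}
derived a family of bilinear identities with any number of shifts, the soliton
Fay identities. There are versions for rectangular matrices \cite{GK02,BFH14},
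bright solitons \cite{V15} and theta functions \cite{V20}.

Less is known when $LA-AR$ has rank $r>1$. Kasman and Gekhtman noted that the
Hirota--Miwa equation already fails for $2\times2$ matrices, and proposed a
closer study of the higher ranks. The usual remedy is to pass to matrix-valued
unknowns. This gives the matrix KP and non-Abelian Hirota--Miwa systems
\cite{XZZ14,N06,GNO07} and, for vector bundles on curves, addition formulae
containing the matrix Szeg\H{o} kernel \cite{Fay92,BV,GP}. Most recently,
Rodriguez \cite{R26} obtained closed matrix equations associated with a large
class of Fredholm determinants. His bilinear equations for the determinant
itself close in the scalar case and otherwise contain a forcing term built from
the matrix field. We have not found in the literature a universal identity for
the determinant alone in any rank $r>1$.

The purpose of this paper is to find such identities and to determine how simple
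they can be. We prove three things.
\begin{itemize}
\item[i)] In every rank the shifted determinants satisfy explicit closed
identities (propositions \ref{p-main} and \ref{p-two}). The main result of
\cite{V14} follows from the case $r=1$.
\item[ii)] The identities of rank $r$, with arbitrary multiple and inverse
shifts, are exactly the relations among the block minors of a generic matrix
(proposition \ref{p-all}).
\item[iii)] Bilinear identities exist only for $r=1$, and no fixed degree serves
all ranks. The least number of determinants in an identity lies between $r^2/4$
and $O(r^2\log^2r)$ (proposition \ref{p-size}).
\end{itemize}

Section \ref{s-mat} introduces the matrices. Section \ref{s-fay} contains the
explicit identities, section \ref{s-all} treats the set of all identities, and
section \ref{s-diff} gives a differential version. Lattice equations are
discussed in section \ref{s-app}. The longer proofs are in the appendices.

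\section{Soliton matrices of rank $r$. \label{s-mat}}

\subsection{Notation.}

Let $L$, $R$, $A$ be complex $N\times N$ matrices. For $\zeta$ outside the
spectra of $L$ and $R$ define the commuting invertible shifts
\begin{equation}
  \T_\zeta A=(L-\zeta)A(R-\zeta)^{-1}.
\end{equation}
Following \cite{V14}, we write $\X,\Y$ for finite sets of parameters, $\X\Y$ for
their union (counted with multiplicity), $\X/\xi$ for $\X$ with $\xi$ removed,
and
\begin{equation}
  \Delta(t,\X)=\prod_{\xi\in\X}(t-\xi),\qquad
  \Delta(\X,\Y)=\prod_{\xi\in\X}\Delta(\xi,\Y).
\end{equation}
For $\X=\{\xi_1,\dots,\xi_n\}$ put $W(\X)=\prod_{i<j}(\xi_j-\xi_i)$. The shifted
determinants are
\begin{equation}
  \Omega[\X]=\det\bigl(1+\Delta(L,\X)\,A\,\Delta(R,\X)^{-1}\bigr),
  \qquad \Omega=\det(1+A).
\end{equation}
For diagonal $L$ and $R$ they equal the determinants
$\det(1+A\prod_{\xi\in\X}H_\xi)$ of \cite{V14}, where
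$H_\xi=(\xi-L)(\xi-R)^{-1}$.

\subsection{Rank $r$ condition.}

Fix $r\ge1$. We say that $(L,R,A)$ satisfies the rank $r$ condition if
\begin{equation}
  LA-AR=UV
\label{rank}
\end{equation}
with an $N\times r$ matrix $U$ and an $r\times N$ matrix $V$. The shifts
preserve this condition.

Suppose that $\Omega\ne0$ and put $G=(1+A)^{-1}$. Define $r\times r$ matrices
$F_k$ and an $r\times rn$ matrix $F$ by
\begin{equation}
  F_k(t)=t^k1_r+V(R-t)^{-1}GL^kU,\qquad
  F(t)=\bigl(F_0(t),\dots,F_{n-1}(t)\bigr).
\end{equation}
Let $F(\X)$ be the matrix obtained by stacking the $F(\xi)$, $\xi\in\X$.

\begin{proposition}
\label{p-cas}
If \eqref{rank} holds, $\Omega\neq0$ and $|\X|=n$, then
\begin{equation}
  \det F(\X)=W(\X)^r\,\Omega[\X]/\Omega .
\label{cas}
\end{equation}
\end{proposition}
This is the soliton counterpart of the known addition formulae with a matrix
kernel \cite{Fay92,GP}. A direct proof is in appendix \ref{a-cas}.

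\subsection{Derivation of the main identity.}

We now eliminate $F$ from \eqref{cas}. Let $|\X|=p$, $|\Y|=q$ and $n=p+q$. Since
$W(\X\Y)=(-1)^{pq}W(\X)W(\Y)\Delta(\X,\Y)$, we have
\begin{equation}
  \Delta(\X,\Y)^r\,\Omega[\X\Y]
  =\frac{(-1)^{pqr}\,\Omega}{W(\X)^r\,W(\Y)^r}
  \det\begin{pmatrix}F(\X)\\F(\Y)\end{pmatrix}.
\label{pair}
\end{equation}
This remains true when $\X$ and $\Y$ intersect, because then both sides vanish.
The Laplace expansion along the first $rp$ rows gives
\begin{equation}
  \Delta(\X,\Y)^r\,\Omega[\X\Y]=\sum_{J}\Phi_J(\X)\Psi_J(\Y),
\label{laplace}
\end{equation}
where $J$ runs over the $rp$-element sets of columns. The number of terms does
not depend on $N$.

\section{Fay identities. \label{s-fay}}

\subsection{The main identity.}

\begin{proposition}
\label{p-main}
Let $(L,R,A)$ satisfy the rank $r$ condition, let $p,q\ge1$, and put
$\rho_{pq}=\binom{r(p+q)}{rp}$. For any sets $\X_i$ of size $p$ and $\Y_j$ of
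size $q$,
\begin{equation}
  \det\Bigl(\Delta(\X_i,\Y_j)^r\,\Omega[\X_i\Y_j]\Bigr)_{i,j=0}^{\rho_{pq}}=0 .
\label{main}
\end{equation}
\end{proposition}
For $\Omega\ne0$ this follows from \eqref{laplace}, which bounds the rank of the
matrix by $\rho_{pq}$. In general, replace $A$ by $\lambda A$. The left-hand side
is a polynomial in $\lambda$ that vanishes for small $\lambda$, hence at
$\lambda=1$. The same proof, with entire functions of $\lambda$, applies to
Fredholm determinants when $A$ is of trace class and $L,R$ are bounded.

Let us recover the result of \cite{V14}. Take $r=1$, $p=n-1$ and $q=1$, so that
$\rho_{pq}=n$. Given $\X$ of size $n-1$ and $\Y=\{\eta_0,\dots,\eta_n\}$, choose
\begin{equation}
  \Y_j=\{\eta_j\},\qquad \X_0=\X,\qquad \X_i=\Y/\eta_0/\eta_i\quad(i\ge1).
\end{equation}
Row $i\ge1$ can have non-zero entries only in columns $0$ and $i$. It annihilates
the vector with components $\Omega[\Y/\eta_j]/\Delta(\eta_j,\Y/\eta_j)$, since
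the two terms are $\pm\Omega[\Y/\eta_0]\Omega[\Y/\eta_i]/(\eta_0-\eta_i)$ with
opposite signs. If $\Omega[\Y/\eta_0]\ne0$ these $n$ rows are independent, so by
\eqref{main} row $0$ annihilates the same vector:
\begin{equation}
  \sum_{\eta\in\Y}\frac{\Delta(\eta,\X)}{\Delta(\eta,\Y/\eta)}\,
  \Omega[\X\eta]\,\Omega[\Y/\eta]=0 .
\end{equation}
The proviso is again removed by scaling $A$. This is the main identity of
\cite{V14} for $|\Y|=|\X|+2$. Its other cases are the limits in which one element
of $\Y$, or some elements of $\X$, tend to infinity.

\subsection{Two-point identities.}

The smallest case of \eqref{main} is $p=q=1$. Put
\begin{equation}
  K(\xi,\eta)=(\xi-\eta)^r\,\Omega[\xi\eta],\qquad \rho=\binom{2r}{r}.
\end{equation}
Since $\T_\xi\to1$ as $\xi\to\infty$, we may admit the value $\infty$ by rescaling
a row and a column:
\begin{equation}
  K(\infty,\eta)=(-1)^rK(\eta,\infty)=\Omega[\eta],\qquad K(\infty,\infty)=0.
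\end{equation}
The kernel $K$ has rank at most $\rho$. It is symmetric for even $r$ and
antisymmetric for odd $r$, which gives

\begin{proposition}
\label{p-two}
Under the rank $r$ condition, for any parameters $\xi_i$,
\begin{align}
  \det\bigl(K(\xi_i,\xi_j)\bigr)_{i,j=0}^{\rho}&=0\qquad(r\text{ even}),\\
  \Pf\bigl(K(\xi_i,\xi_j)\bigr)_{i,j=0}^{\rho+1}&=0\qquad(r\text{ odd}).
\end{align}
\end{proposition}
Take $\xi_0=\infty$. For $r=1$ the Pfaffian is the three-term Hirota--Miwa
equation. Its counterpart for $r=2$ is
\begin{equation}
  \det\begin{pmatrix}
  0&\Omega[\xi_j]\\[1mm]
  \Omega[\xi_i]&(\xi_i-\xi_j)^2\,\Omega[\xi_i\xi_j]
  \end{pmatrix}_{i,j=1}^{6}=0 .
\label{cm}
\end{equation}
After division of rows and columns by $\Omega[\xi_i]$ and $\Omega[\xi_j]$, this is
the Cayley--Menger relation for six points in four dimensions. By \eqref{pair},
its entries are proportional to the mutual moments of lines in $\mathbb P^3$,
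whose Gram determinants were studied by Cayley \cite{C}.

\section{The set of all identities. \label{s-all}}

\subsection{Block minors.}

One may ask whether a better choice of shifts and coefficients would give simpler
identities. To make the question precise, fix distinct complex numbers
$\zeta_1,\dots,\zeta_m$. For $\nu\in\mathbb Z^m$ put
$\Omega[\nu]=\det(1+\prod_a\T_{\zeta_a}^{\nu_a}A)$.

An \emph{identity of rank $r$} is a complex polynomial $P$ in finitely many
variables $\omega_\nu$ that vanishes at $\omega_\nu=\Omega[\nu]$ for every $N$ and
every triple obeying \eqref{rank} with diagonal $L,R$ whose spectra avoid the
$\zeta_a$. The coefficients may depend on the $\zeta_a$ in any way.

Adding a $1\times1$ block with $L=R$ and $A=\lambda-1$ multiplies every
$\Omega[\nu]$ by $\lambda$. Hence the homogeneous components of an identity are
identities. After a shift of $A$ we may also assume that every $\nu$ occurring in
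$P$ has $\nu_a\ge0$ and $|\nu|=\sum_a\nu_a\le n$, for some $n\ge1$.

Now let $E$ be a finite ordered set. Attach to each $x\in E$ an $r\times rn$
matrix $M_x$. For $I\subset E$ with $|I|=n$, let $M_I$ be the square matrix formed
by stacking the $M_x$, $x\in I$. A \emph{relation of rank $r$} is a homogeneous
polynomial in variables $\omega_I$ that vanishes at $\omega_I=\det M_I$ for all
$M$.

To compare the two notions, take $E=\{1,\dots,m+1\}\times\{0,\dots,n-1\}$ in
lexicographic order and put
\begin{equation}
  I(\nu)=\{(a,j):a\le m,\ j<\nu_a\}\cup\{(m+1,j):j\ge|\nu|\},\qquad
  c_\nu=\prod_{a<b}(\zeta_b-\zeta_a)^{r\nu_a\nu_b}.
\end{equation}

\begin{proposition}
\label{p-all}
A homogeneous polynomial $P$ is an identity of rank $r$ if and only if the
substitution $\omega_\nu=\omega_{I(\nu)}/c_\nu$ turns it into a relation of rank
$r$. In that case it also holds for non-diagonal $L$ and $R$.
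\end{proposition}
The proof is in appendix \ref{a-all}. Every relation on a ground set of $m$
elements arises in this way, from the vectors $\nu\in\{0,1\}^m$ with $|\nu|=n$.
A first consequence concerns the identities of section \ref{s-fay}.

\begin{proposition}
\label{p-sharp}
(a) The order of the determinant \eqref{main} cannot be lowered, for any
$r,p,q$.

(b) For $r=2$, the $7\times7$ minors of the matrix $K(\xi,\eta)$,
$\xi,\eta\in\{\infty,\zeta_1,\dots,\zeta_m\}$, generate the ideal of all
identities between the $\Omega[\zeta_a]$ and the $\Omega[\zeta_a\zeta_b]$,
$a\ne b$.
\end{proposition}
See appendix \ref{a-sharp} for the proof.

\subsection{The size of an identity.}

Let $s(r)$ be the least number of different determinants in a non-zero identity
of rank $r$, and let $d(r)$ be the least degree of such an identity. Both minima
are taken over all $m$ and all parameters. Let $n_r$ be the least positive integer
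$n$ with $\binom{2n}{n}>r^2n^2(r^2n^2+1)$, and put
\begin{equation}
  Q_r=r^2n_r^2=(4+o(1))\,r^2\log_2^2r .
\end{equation}

\begin{proposition}
\label{p-size}
(a) For $r\ge2$ there is no non-zero identity of degree at most two.

(b) For every $r$,
\begin{equation}
  \frac{(r+2)^2}{4}<s(r)\le Q_r+2 .
\label{s-bound}
\end{equation}

(c) For every $r$,
\begin{equation}
  \frac{r}{18\,(6+\log_2r)}<d(r)\le Q_r .
\label{d-bound}
\end{equation}

(d) Every non-zero identity of rank $r$ has at least $2^{r/2}$ monomials.
\end{proposition}
This is proved in appendix \ref{a-size}. Thus the loss of bilinearity in
\eqref{main} is unavoidable, and \eqref{s-bound} determines $s(r)$ up to a factor
$O(\log^2r)$. The upper bounds come from counting and do not supply formulae.

\section{Differential Fay identities. \label{s-diff}}

Introduce the times $t=(t_1,t_2,\dots)$ by
\begin{equation}
  \tau(t)=\det\bigl(1+e^{\theta(L)}Ae^{-\theta(R)}\bigr),\qquad
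  \theta(z)=\sum_kt_kz^k .
\end{equation}
The Miwa shift $t\to t-[x]$, where $[x]=(x,x^2/2,\dots)$, acts as $\T_{1/x}$. By
proposition \ref{p-main}, the kernel $(x-y)^r\tau(t-[x]-[y])$ has rank at most
$\binom{2r}r$ near $x=y=0$. Taylor coefficients are limits of divided differences,
so the same bound holds for the matrix
\begin{equation}
  k_{ij}=\sum_{l=0}^r(-1)^l\binom rl\,\mathcal S_{i-r+l}\,\mathcal S_{j-l}\,\tau ,
  \qquad i,j\ge0 .
\end{equation}
Here $\sum_i\mathcal S_ix^i=\exp(-\sum_kx^k\partial_{t_k}/k)$, and
$\mathcal S_i=0$ for $i<0$. For $r=2$ we obtain
\begin{equation}
  \det\Bigl(\bigl(\mathcal S_{i-2}\mathcal S_j-2\mathcal S_{i-1}\mathcal S_{j-1}
  +\mathcal S_i\mathcal S_{j-2}\bigr)\tau\Bigr)_{i,j=0}^6=0 .
\label{pde}
\end{equation}
This is a closed equation in $t_1,\dots,t_6$ for the tau function of the
$2\times2$ matrix KP solitons. It is not vacuous: for $\tau=(t_1^2+4t_2)^2$ the
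kernel at $t=0$ is $(x-y)^6$, and the determinant is not zero.

\section{Applications. \label{s-app}}

\subsection{A scalar equation on the cubic lattice.}

Equation \eqref{cm} uses six lattice directions. A dark soliton type constraint
between $L$ and $R$ reduces this to three. Let
$L=-R=\mathrm{diag}(L_1,\dots,L_N)$, so that $H_{-\xi}=H_\xi^{-1}$. Take non-zero
$\alpha_1,\alpha_2,\alpha_3$ with distinct squares and arbitrary vectors
$u_a,v_b\in\mathbb C^2$. For $\mathbf n\in\mathbb Z^3$ put
\begin{equation}
  \tau(\mathbf n)=\det\left(\delta_{ab}+\frac{u_a\cdot v_b}{L_a+L_b}
  \prod_{i=1}^3\Bigl(\frac{\alpha_i-L_b}{\alpha_i+L_b}\Bigr)^{n_i}\right)_{a,b=1}^N .
\end{equation}
The rank two condition holds. Let $\mathbf e_i$ be the unit vectors, and set
$\mathbf e_{-i}=-\mathbf e_i$ and $\alpha_{-i}=-\alpha_i$. Then \eqref{cm} shows
that these $N$-soliton functions solve the $19$-point equation
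\begin{equation}
  \det\begin{pmatrix}
  0&\tau(\mathbf n+\mathbf e_j)\\[1mm]
  \tau(\mathbf n+\mathbf e_i)&
  (\alpha_i-\alpha_j)^2\,\tau(\mathbf n+\mathbf e_i+\mathbf e_j)
  \end{pmatrix}_{i,j=\pm1,\pm2,\pm3}=0 .
\label{cubic}
\end{equation}
The left-hand side is a non-zero polynomial. Indeed, the terms containing only
$\tau(\mathbf n)$ and its six nearest neighbours form a non-zero multiple of
$\tau(\mathbf n)^5\sum_{i=1}^3\alpha_i^{-2}
\tau(\mathbf n+\mathbf e_i)\tau(\mathbf n-\mathbf e_i)$.

\subsection{Three directions without a constraint.}

A closed equation on $\mathbb Z^3$ exists in every rank even when $L$ and $R$ are
unrelated. Take $m=3$. By \eqref{confluent} below, the $\binom{n+3}{3}-1$ ratios
$\Omega[\nu]/\Omega$ with $\nu_a\ge0$ and $1\le|\nu|\le n$ are polynomials in
$3r^2n^2$ quantities. For $n=18r^2$ there are more ratios than quantities, so the
ratios are algebraically dependent. Clearing denominators gives a non-zero
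polynomial equation, independent of $N$, that is satisfied by all determinants of
rank $r$.

\section{Conclusion.}

Closed Fay identities for soliton determinants exist in every rank. The rank one
condition is needed only to make them bilinear.

Several questions remain open. The explicit identities have degree exponential in
$r$, whereas proposition \ref{p-size} shows that identities of degree
$O(r^2\log^2r)$ exist. The bounds \eqref{d-bound} leave the growth of $d(r)$
between nearly linear and nearly quadratic, and in rank two we know only that
$3\le d(2)\le7$. Finally, we have not shown that every solution of \eqref{pde} or
\eqref{cubic} comes from a matrix system, and we make no claim about the
integrability of these equations taken on their own.

\appendix

\section{Proof of proposition \ref{p-cas}. \label{a-cas}}

Write $F(\X)=\mathcal W+\mathcal VG\,\mathcal U$, where
$\mathcal W=(\xi_j^k1_r)_{j,k}$, the block column $\mathcal V$ has entries
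$V(R-\xi_j)^{-1}$, and the block row $\mathcal U$ has entries $L^kU$. Using
$\det(1+BC)=\det(1+CB)$ we get
\begin{equation}
  \det F(\X)=W(\X)^r\,\Omega^{-1}
  \det\bigl(1+A+\mathcal U\mathcal W^{-1}\mathcal V\bigr).
\label{a1}
\end{equation}
The columns of the inverse Vandermonde matrix are the coefficients of the
Lagrange polynomials $\lambda_j(t)=\Delta(t,\X/\xi_j)/\Delta(\xi_j,\X/\xi_j)$.
By \eqref{rank}, $UV=(L-\xi_j)A-A(R-\xi_j)$. Hence
\begin{align}
  \mathcal U\mathcal W^{-1}\mathcal V
  &=\sum_j\lambda_j(L)\,UV\,(R-\xi_j)^{-1}\nonumber\\
  &=\Delta(L,\X)\,A\sum_j\frac{(R-\xi_j)^{-1}}{\Delta(\xi_j,\X/\xi_j)}
    -\sum_j\lambda_j(L)A\nonumber\\
  &=\Delta(L,\X)\,A\,\Delta(R,\X)^{-1}-A .
\end{align}
The last step uses partial fractions and $\sum_j\lambda_j=1$. Substitution in
\eqref{a1} gives \eqref{cas}.

\section{Proof of proposition \ref{p-all}. \label{a-all}}

Given a triple with $\Omega\ne0$, put
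\begin{equation}
  M_{(a,j)}=\frac1{j!}F^{(j)}(\zeta_a)\qquad(a\le m).
\label{jets}
\end{equation}
Let $M_{(m+1,0)},\dots,M_{(m+1,n-1)}$ be the block rows of the unit matrix. Then
\begin{equation}
  \det M_{I(\nu)}=c_\nu\,\Omega[\nu]/\Omega .
\label{confluent}
\end{equation}
Indeed, the unit rows delete the block columns $k\ge|\nu|$. What remains is
\eqref{cas} for $|\nu|$ points, in the confluent limit where $\nu_a$ of them tend
to $\zeta_a$. So a relation gives an identity for arbitrary $L$ and $R$. The
restriction $\Omega\ne0$ is removed by scaling $A$.

For the converse we show that the matrices \eqref{jets} fill an open set. Put
$N=rmn^2$. The $N$ functions
\begin{equation}
  u_b\,y^k\,(z-\zeta_a)^{-j-1},\qquad
  1\le b\le r,\quad 1\le a\le m,\quad 0\le j,k<n,
\end{equation}
of $(u,y,z)\in\mathbb C^{r+2}$ are linearly independent. Their values at $N$
generic points $(u^{(i)},L_i,R_i)$ therefore form an invertible matrix. Let
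$L=\mathrm{diag}(L_i)$ and $R=\mathrm{diag}(R_i)$, and let $U$ have rows $u^{(i)}$.
For any $V$, the matrix $A_{ii'}=(UV)_{ii'}/(L_i-R_{i'})$ satisfies \eqref{rank}.

The map sending $V$ to the matrices \eqref{jets} is holomorphic near $V=0$. Its
differential there is
\begin{equation}
  V\mapsto\bigl(V(R-\zeta_a)^{-j-1}L^kU\bigr)_{a,j,k},
\end{equation}
which is bijective by our choice of points. Hence the image contains an open set.

If $P$ is a homogeneous identity, it follows that $P(\det M_{I(\nu)}/c_\nu)=0$
whenever the last $n$ blocks of $M$ form the unit matrix. Right multiplication by
$g\in GL_{rn}$ multiplies all the minors by $\det g$. So the vanishing holds
whenever the last $n$ blocks form an invertible matrix, and by density for all
$M$.

\section{Proof of proposition \ref{p-sharp}. \label{a-sharp}}

(a) Take mutually disjoint sets $\X_i,\Y_i$, $1\le i\le\rho_{pq}$. Suppose that
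the corresponding determinant of order $\rho_{pq}$ were an identity. By
proposition \ref{p-all}, the matrix with entries
$\det\left(\begin{smallmatrix}M_{\X_i}\\M_{\Y_j}\end{smallmatrix}\right)$ would be
singular for all $M$. Let the rows of $M_{\X_i}$ be the $i$th of the $rp$-element
sets of unit vectors, and let the rows of $M_{\Y_i}$ be the remaining unit
vectors. The matrix is then diagonal with entries $\pm1$, a contradiction.

(b) Here $r=n=2$. Let $z_x\in\Lambda^2\mathbb C^4\cong\mathbb C^6$ be the exterior
product of the two rows of $M_x$. Then $\det M_{\{x,y\}}=\langle z_x,z_y\rangle$
for a non-degenerate symmetric form, and $z_x$ ranges over all null vectors. By
proposition \ref{p-all}, we must find the polynomials $P(g_{xy})$, $x\ne y$, that
vanish on the Gram matrices of null vectors.

The ideal generated by the $\langle z_x,z_x\rangle$ is prime, because its quotient
is a tensor product of domains over $\mathbb C$. Hence
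\begin{equation}
  P(\langle z_x,z_y\rangle)=\sum_xP_x(z)\,\langle z_x,z_x\rangle .
\end{equation}
By averaging over the compact form of $O(6,\mathbb C)$ we may take the $P_x$ to be
invariant. The fundamental theorems for the orthogonal group \cite{W} state that
the invariants are polynomials in the $g_{xy}=\langle z_x,z_y\rangle$, and that
the relations among the $g_{xy}$ are generated by the $7\times7$ minors of $g$. So
$P-\sum_xP_xg_{xx}$ lies in the ideal of these minors. Setting $g_{xx}=0$ proves
the claim.

\section{Proof of proposition \ref{p-size}. \label{a-size}}

The substitution in proposition \ref{p-all} preserves the degree, the number of
variables and the number of monomials. It is therefore enough to prove the
statements for relations.

\subsection{Constructing block minors.}

Fix $E$ and $n$, and let $\B_r$ be the set of functions $I\mapsto\det M_I$. It is
closed under multiplication by constants, and direct sums show that
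$\B_r\B_k\subset\B_{r+k}$. Write $P(g\omega)$ for the result of replacing each
$\omega_I$ by $g(I)\omega_I$. We have the following descent rule:
\begin{equation}
  \begin{array}{l}
  \text{if $P$ is a relation of rank $r$, $k<r$ and $g\in\B_k$,}\\
  \text{then $P(g\omega)$ is a relation of rank $r-k$.}
  \end{array}
\label{descent}
\end{equation}

For distinct numbers $h_x$, $x\in E$, the Vandermonde determinant
$v_h(I)=\det(h_x^i)_{x\in I,\,0\le i<n}$ belongs to $\B_1$ and has no zeros. We
call $\sum_{x\in I}h_x$ and $\prod_{x\in I}h_x$ the \emph{elementary functions}
with weights $h$.

An \emph{$r$-scheme}, $r\ge0$, is a matrix function $B(I)$ consisting of some
constant rows, followed by $r$ rows for each $x\in I$ that depend only on $x$. For
$r\ge1$ the determinant of a square $r$-scheme lies in $\B_r$. To see this, note
that the constant rows are either dependent or can be turned into unit vectors by
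a constant change of columns and then deleted. These determinants are close to the
read-$r$ determinants of complexity theory \cite{AJ}.

\begin{lemma}
\label{l-read}
Let $B$ be a square $r$-scheme and let $k\ge1$. For $1\le j\le k$, let $c_j$ be a
one-column $r$-scheme of the same height as $B$, let $u_j$ be a constant row, and
let $\phi_j$ be an elementary function with weights $h^{(j)}$. Then
\begin{equation}
  \prod_{j=1}^kv_{h^{(j)}}\cdot\det\Bigl(B+\sum_{j=1}^k\phi_j\,c_ju_j\Bigr)
  \in\B_{r+k}.
\label{read}
\end{equation}
\end{lemma}

\noindent\emph{Proof.}
Let $W_j(I)$ be the Vandermonde matrix of $h=h^{(j)}$, and let $b_j(I)$ be the
column $(h_x^n)_{x\in I}$. The entries of $W_j^{-1}b_j$ are the coefficients of
$t^n-\prod_{x\in I}(t-h_x)$. Thus $\phi_j=e_jW_j^{-1}b_j$ for a constant row
$e_j$. By the Schur complement formula, the function in \eqref{read} equals
\begin{equation}
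  \det\begin{pmatrix}
  B&-c_1e_1&\cdots&-c_ke_k\\
  b_1u_1&W_1&&\\
  \vdots&&\ddots&\\
  b_ku_k&&&W_k
  \end{pmatrix}.
\end{equation}
After a permutation of rows that does not depend on $I$, this matrix is an
$(r+k)$-scheme. \hfill$\square$

\medskip
Any function $\ell(I)=\ell_0+\sum_{x\in I}\ell_x$ is a sum of two elementary
functions; the constant can be absorbed because $|I|=n$. Hence
\begin{equation}
  v\,\det\Bigl(B+\ell\sum_{j=1}^kc_ju_j\Bigr)\in\B_{r+2k},
  \qquad v\,f(\ell)\in\B_{2k}.
\label{affine}
\end{equation}
Here $v$ has no zeros and depends only on $\ell$ and $k$, and $f$ is any
polynomial of degree at most $k$. The second statement follows from the first by
placing the linear factors of $f$ on a diagonal.

\subsection{No bilinear identities.}

By \eqref{descent} with powers of $v_h$ we may assume that $r=2$. Multiplying by a
variable if necessary, suppose that a quadratic relation contains the monomial
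$\omega_I\omega_J$. Unit and zero rows give a function in $\B_2$ supported on $I$
alone, so $I\ne J$. Write $I\setminus J=\{x_1,\dots,x_k\}$ and
$J\setminus I=\{y_1,\dots,y_k\}$, with indices modulo $k$.

Define $g_1\in\B_1$ as follows. Give $x_i$ and $y_i$ the $i$th unit row, give the
elements of $I\cap J$ the other unit rows, and give all remaining elements the
zero row. Define $g_2$ in the same way, pairing $x_i$ with $y_{i+1}$.

A set in the support of $g_1g_2$ contains $I\cap J$ and exactly one element of
each pair $\{x_i,y_i\}$ and of each pair $\{x_i,y_{i+1}\}$. The support is
therefore exactly $\{I,J\}$. Rescaling the rows of $x_1$ and $y_1$ makes the two
values arbitrary. So the relation vanishes identically when all the other
variables are set to zero, a contradiction. This proves (a).

\subsection{The upper bounds.}

Take $n=n_r$, $|E|=2n$, $Q=Q_r$ and $s=\binom{2n}n>Q(Q+1)$. As in appendix
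\ref{a-all}, a homogeneous polynomial need only be tested on those $M$ whose last
$n$ blocks form the unit matrix. The $s$ minors are then polynomials in $Q$
variables, of degree at most one in each.

Any $Q+2$ minors satisfy a non-zero relation, since their $Q+1$ ratios are
algebraically dependent. The monomials of degree $Q$ in the minors lie in a space
of dimension $(Q+1)^Q$. Their number is
\begin{equation}
  \binom{s+Q-1}{Q}\ge(s/Q)^Q>(Q+1)^Q,
\end{equation}
so they are linearly dependent. This gives the upper bounds in (b) and (c).

\subsection{The number of determinants.}

We use the splitting of a polynomial into small and large powers \cite{PS}, and
the standard representation of a sum over paths as a determinant \cite{Val}.

Let $\chi(I)=\prod_{x\in I}h_x$, where the $h_x$ are distinct primes. This
function takes different values on different sets. Put $a=\lfloor r/2\rfloor$,
$b=r-a$ and $\psi=\chi^{a+1}$. Both $\chi$ and $\psi$ are elementary. Let $J_a$ be
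the $(a+1)\times(a+1)$ matrix with ones on the superdiagonal, and let $e$ denote
a first unit column. For any $(a+1)\times(b+1)$ matrix $C$,
\begin{equation}
  -\det\begin{pmatrix}0&e^T&0\\0&1-\chi J_a&-C\\e&0&1-\psi J_b^T\end{pmatrix}
  =\sum_{i=0}^a\sum_{j=0}^bC_{ij}\,\chi^{i+(a+1)j}.
\end{equation}
The matrix has $a+b=r$ non-constant entries. By lemma \ref{l-read},
$vf(\chi)\in\B_r$ for every polynomial $f$ of degree less than $(a+1)(b+1)$, where
$v$ is fixed and has no zeros. By interpolation, any
$(a+1)(b+1)=\lfloor(r+2)^2/4\rfloor$ or fewer minors can be given arbitrary
values. They therefore satisfy no non-zero relation, which completes (b).

\subsection{The number of monomials.}

A non-zero relation has at least two monomials, which settles $r=1,2$. Let $P$ be
a non-zero relation of rank $r\ge3$ and degree $d$.

The exponents of a monomial form a function on the group $(\mathbb Z/2)^E$ of
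subsets of $E$. Two different monomials differ in some Fourier coefficient. So
there is a character $\chi(I)=\prod_{x\in I}\epsilon_x$, $\epsilon_x=\pm1$, with
the following property. If $P_j$ collects the monomials having exactly $j$
factors with $\chi=-1$, then at least two of the $P_j$ are non-zero.

Number the elements of $E$ by integers. Then $\chi=\phi_1\phi_2$, where the
elementary products $\phi_1,\phi_2$ have weights $2^x$ and $\epsilon_x2^{-x}$.
Lemma \ref{l-read}, applied to
$\left(\begin{smallmatrix}1&-c\phi_1\\\phi_2&1\end{smallmatrix}\right)$, gives
$v(1+c\chi)\in\B_2$ for all $c$. By \eqref{descent},
\begin{equation}
  \sum_j(1+c)^{d-j}(1-c)^jP_j(v\omega)
\end{equation}
is a relation of rank $r-2$. The polynomials $(1+c)^{d-j}(1-c)^j$ are linearly
independent, so each $P_j(v\omega)$ is such a relation. Thus the least number of
monomials at least doubles from rank $r-2$ to rank $r$. This proves (d).

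\subsection{The degree.}

We show that the degree $d$ of a relation can be lowered by one at a cost of
$O(\log d)$ in the rank. The following lemma is the main step.

\begin{lemma}
\label{l-iso}
Let $S,I_1,\dots,I_p$ be $n$-element subsets of $E$, with $p<2^{k+1}$. Let
$\ell(I)=\ell_0+\sum_{x\in I}\ell_x$ be non-zero at $I_1,\dots,I_p$. Put
$w=2k+13$. Then there is $g\in\B_{4+8w}$ that is non-zero at $S,I_1,\dots,I_p$ and
vanishes at every $I\ne S$ with $\ell(I)=0$.
\end{lemma}

\noindent\emph{Proof.}
Choose a uniformly random ordering of $E$. Independently, give each element one
of two colours with equal probabilities. The colours divide the two sides $S$ and
$E\setminus S$ into four classes. For each class $C$, let $\gamma_C$ be the
bipartite graph that joins $x\in S$ to $y\notin S$ unless the earlier of $x,y$
belongs to $C$.

\emph{Matchings.} Fix $C$ and $b$, and let $J$ be the symmetric difference of
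$I_b$ and $S$. It has two halves of equal size: $J_1$ on the side of $C$, and
$J_2$ on the other side. Among the first $l$ elements of $J$, let $\sigma_l$ be
the number lying in $C$ minus the number lying in $J_2$.

By the defect form of Hall's theorem, a maximum matching of $\gamma_C$ on $J$
leaves $\max_{Y\subset J_1}(|Y|-|\mathcal N(Y)|)$ elements of $J_1$ unmatched,
where $\mathcal N(Y)\subset J_2$ is the set of neighbours of $Y$. If
$Y\not\subset C$, then $\mathcal N(Y)=J_2$. If $Y\subset C$ and the last element
of $Y$ is the $l$th element of $J$, then $|Y|-|\mathcal N(Y)|\le\sigma_l$. So at
most $\max(0,\max_l\sigma_l)$ elements on each side are unmatched.

Average $(3/2)^{\sigma_l}$ over the colours. Each of the first $l$ elements
contributes a factor $5/4$ if it is in $J_1$, and $2/3$ if it is in $J_2$. These
elements form a uniformly random $l$-element subset of $J$. Maclaurin's inequality
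says that the mean product over such subsets is at most the $l$th power of the
mean factor, which is $23/24$. By Markov's inequality,
\begin{equation}
  \Pr\bigl(\max_l\sigma_l\ge w\bigr)\le(2/3)^w\sum_{l\ge1}(23/24)^l=23\,(2/3)^w .
\end{equation}
The sum of these bounds over all $C$ and $b$ is less than
$184\,(8/9)^k(2/3)^{13}<1$. We can therefore fix an ordering and a colouring for
which each of these matchings leaves fewer than $w$ elements on each side
unmatched.

\emph{Determinants.} For each $C$ define a $1$-scheme $B$ with columns indexed by
$S$. The row of $x\in S$ is the corresponding unit row. The row of $y\notin S$ has
free entries on the edges of $\gamma_C$ and zeros elsewhere. Put
\begin{equation}
  g_C=\det\Bigl(B+\ell\sum_{j=1}^wc_ju_j\Bigr),
\end{equation}
where the entries of $c_j$ vanish on $S$ and all other entries of $c_j,u_j$ are
free. Up to sign, $g_C(I)$ is the minor with rows $I\setminus S$ and columns
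$S\setminus I$. In particular $g_C(S)=\pm1$.

The value $g_C(I_b)$ is a non-zero polynomial in the free entries. To see this,
put ones on the edges of the matching and zeros on the other edges, and use the
terms $c_ju_j$ to pair off the unmatched elements. The minor is then a power of
$\ell(I_b)$, up to sign. A generic choice of the free entries thus makes all the
$g_C(I_b)$ non-zero.

Now let $I\ne S$ and $\ell(I)=0$. The earliest element of the symmetric difference
of $I$ and $S$ lies in some class $C$. It has no $\gamma_C$-neighbour in that
symmetric difference, so $g_C(I)=0$.

By \eqref{affine}, $vg_C\in\B_{1+2w}$ for a function $v$ without zeros. The
product of these four functions is the required $g$. \hfill$\square$

\medskip
Let $P$ be a non-zero relation of rank $r$ and degree $d\ge2$, and put
$k=\lfloor\log_2d\rfloor$. Fix a monomial of $P$ and consider the at most $d$
different sets occurring in it.

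We single out one of these sets by the usual halving argument. Choose an element
of $E$ lying in some but not all of the sets, keep the smaller of the two
resulting groups, and repeat. After at most $k$ steps one set $S$ remains. Let
$\ell(I)$ be the number of chosen elements at which $I$ differs from $S$. This
function has the form required in lemma \ref{l-iso} and takes values in
$\{0,\dots,k\}$. It vanishes at $S$ and at none of the other sets
$I_1,\dots,I_p$ of the monomial.

Take $g$ from lemma \ref{l-iso}. By \eqref{affine}, there is a function $v$
without zeros such that
\begin{equation}
  g_1=gv,\qquad g_2=gv\Bigl(1-\prod_{j=1}^k(1-\ell/j)\Bigr)
\end{equation}
both lie in $\B_\kappa$, where $\kappa=4+8w+2k=18(k+6)$. These functions agree
everywhere except at $S$, where $g_2(S)=0\ne g_1(S)$.

Hence $P(g_1\omega)-P(g_2\omega)$ consists of those terms of $P(g_1\omega)$ that
contain $\omega_S$. It is non-zero, because the chosen monomial survives. If
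$r>\kappa$, then by \eqref{descent} it is a relation of rank $r-\kappa$. Since
$\det M_S$ is a non-zero polynomial in the entries of $M$, we may divide by
$\omega_S$. This gives a non-zero relation of rank $r-\kappa$ and degree $d-1$.

If $r>(d-1)\kappa$, then $d-1$ such steps produce a non-zero linear relation of
positive rank. This is impossible, because every $\B_{r'}$ with $r'\ge1$ contains
the indicator function of each single set. Therefore
\begin{equation}
  r\le18\,(d-1)(6+\log_2d).
\end{equation}
For $d\le r$ this gives the lower bound in (c), and for $d>r$ that bound is
trivial.

\end{document}
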